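\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand\cA{{\mathcal A}}
\newcommand\cF{{\mathcal F}}
\newcommand\cH{{\mathcal H}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Med{\operatorname{Med}}
\newcommand\zero{\mathbf{0}}
\newcommand\one{\mathbf{1}}

\title{Sharp bounds for finding a non-minority ball\\ with majority answers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of $n$ balls has one of two hidden colors. A query is a triple of balls, and it is answered by a ball that has the majority color of the triple. The task is to name a ball whose color class has size at least $n/2$. Gerbner, Keszegh, P\'alv\"olgyi, Patk\'os, Vizer and Wiener proved that this takes $\Theta(n)$ adaptive and $\Theta(n^3)$ non-adaptive queries. We determine the non-adaptive complexity exactly for all large odd $n$: it is $n(n-1)^2/12$, plus $4/3$ if $n\equiv5\pmod 6$. For even $n$ we show that it is $(1-2^{-1/4}+o(1))\binom n3$. We also find its order of magnitude for every fixed query size $q\ge3$, namely $n^3$ for odd $q$ and $n^2$ for even $q$. In the adaptive case we show that $5.45n+o(n)$ queries suffice for every odd query size.

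\medskip\noindent\emph{Keywords:} combinatorial search, majority, median, triple systems
\end{abstract}

\section{Introduction}\label{sec:intro}

We study a search problem on a set $B$ of $n$ balls with an unknown coloring by two colors. A ball of a set $S$ is a \emph{majority ball} of $S$ if more than half of $S$ has its color, and a \emph{non-minority ball} of $S$ if at least half of $S$ does. We call $S$ \emph{balanced} if it has equally many balls of the two colors. A search is \emph{adaptive} if a query may be chosen after the earlier answers are seen, and \emph{non-adaptive} if all queries are submitted together.

In the classical majority problem a query tells whether two balls have the same color. Saks and Werman \cite{SW} proved that deciding whether $B$ has a majority ball, and finding one, takes exactly $n-b(n)$ adaptive queries, where $b(n)$ is the binary digit sum of $n$. Shorter proofs appear in \cite{HKM,W}. For other models with larger queries see \cite{GV} and the references there.

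The model considered here is due to Gerbner, Keszegh, P\'alv\"olgyi, Patk\'os, Vizer and Wiener \cite{GKPPVW}. A query is a set of $q$ balls. If it is balanced, we are told so. Otherwise an adversary shows us one of its majority balls. We have to name a non-minority ball of $B$. The worst-case number of queries needed is denoted by $A_q(n)$ in the adaptive case and by $N_q(n)$ in the non-adaptive case.

The main result of \cite{GKPPVW} is that $A_3(n)=\Theta(n)$ and $N_3(n)=\Theta(n^3)$. The adaptive algorithm given there asks up to $119n+O(1)$ triples, and the non-adaptive bounds are
\[
\tfrac12\tbinom n3\le N_3(n)\ \ (n\text{ odd}),\qquad
\tfrac18\tbinom{n-2}3\le N_3(n)\ \ (n\text{ even}),\qquad
N_3(n)\le\left(\tfrac56+o(1)\right)\tbinom n3 .
\]
For larger queries, \cite[Theorems 5 and 6]{GKPPVW} give
\begin{equation}\label{eq:known}
N_q(n)=\Omega_q(n^3)\ \text{ for odd }q,\qquad N_q(n)\le n(n-q)\ \text{ for even }q .
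\end{equation}
Chang, Gerbner and Patk\'os \cite{CGP} later proved $A_q(n)=O_q(n)$ for odd $q$, with a constant that grows like $q^4$. To our knowledge the non-adaptive bounds have not been improved. In particular, for odd $q\ge5$ the exponent of $N_q(n)$ was only known to lie between $3$ and $q$.

We begin with the adaptive case. Let $\Med(n)$ be the worst-case number of comparisons needed to find the $\lceil n/2\rceil$th smallest of $n$ distinct numbers. Dor and Zwick \cite{DZ} proved $\Med(n)\le2.95n+o(n)$.

\begin{theorem}\label{thm:adapt}
For $n\ge5$ we have $n-2\log_2n-1\le A_3(n)\le\Med(n)+5n/2$. In particular, $A_3(n)\le5.45n+o(n)$.
\end{theorem}

Our results on $N_3(n)$ rest on a necessary and a sufficient condition for a query set $\cQ\subseteq\binom B3$ to work. Both concern the triples that are \emph{not} asked. Let $K_{a,b,c}$ be the complete tripartite $3$-uniform hypergraph with classes of sizes $a,b,c$. The \emph{co-degree} $d_\cQ(x,y)$ is the number of members of $\cQ$ containing both $x$ and $y$. Put
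\[
s=\lceil n/2\rceil-1,\qquad r=n-2s .
\]
Thus $s$ is the largest possible size of a minority class, and $r$ is $1$ for odd $n$ and $2$ for even $n$.

\begin{theorem}\label{thm:struct}
Let $n\ge5$, $\cQ\subseteq\binom B3$ and $\cH=\binom B3\setminus\cQ$.

(i) If $\cQ$ determines a non-minority ball, then $\cH$ contains no $K_{r,r,s}$.

(ii) $\cQ$ determines a non-minority ball if both of the following hold.
\begin{itemize}
\item[(C1)] For any four balls $x_1,\dots,x_4$ there is a fifth ball $z$ such that $\{x_i,x_j,z\}\in\cQ$ for all $1\le i<j\le4$.
\item[(C2)] $\cH$ contains no $K_{a,b,c}$ with $a,b,c\ge r$ and $a+b+c\ge2r+s$.
\end{itemize}
\end{theorem}

For odd $n$, part (i) is \cite[Theorem 3(i)]{GKPPVW}. For even $n$ it sharpens \cite[Theorem 3(iii)]{GKPPVW}, using the same colorings. Part (ii) says that, under the mild condition (C1), the only obstructions are tripartite hypergraphs with the same number of vertices as the one in (i). This leads to our main result.

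\begin{theorem}\label{thm:main}
(i) For all sufficiently large odd $n$,
\[
N_3(n)=\begin{cases}\dfrac{n(n-1)^2}{12}&\text{if }n\equiv1,3\pmod6,\\[3mm]
\dfrac{n(n-1)^2+16}{12}&\text{if }n\equiv5\pmod6.\end{cases}
\]
(ii) For even $n$,
\[
N_3(n)=\left(1-2^{-1/4}\right)\binom n3+O\!\left(n^{5/2}\sqrt{\log n}\right).
\]
\end{theorem}

So the proportion of triples that must be asked tends to $1/2$ along the odd integers and to $0.1591\ldots$ along the even integers. For larger queries we show that both exponents in \eqref{eq:known} are the right ones, and that the adaptive constant need not depend on $q$.

\begin{theorem}\label{thm:large}
Let $q\ge3$ be fixed and let $n$ be sufficiently large.

(i) If $q$ is odd, then $N_q(n)\le4n^3/q^{3/2}$. Hence $N_q(n)=\Theta_q(n^3)$.

(ii) If $q$ is even, then $N_q(n)>n^2/(16q^2)$. Hence $N_q(n)=\Theta_q(n^2)$.
\end{theorem}

\begin{theorem}\label{thm:largeadapt}
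For every fixed odd $q\ge3$ we have
\[
A_q(n)\le\Med(n)+5n/2+O_q(\sqrt n)\le5.45n+o(n).
\]
\end{theorem}

Section~\ref{sec:algs} describes the two algorithms behind the adaptive bounds. Theorems~\ref{thm:adapt}, \ref{thm:struct} and \ref{thm:main} are proved in Section~\ref{sec:proofs}. Section~\ref{sec:large} treats larger queries and ends with the questions that we could not settle.

\section{Algorithms}\label{sec:algs}

Let $q=2l+1$. The first algorithm is Algorithm 2DB of \cite{GKPPVW}, called WINNER-OUT in \cite{CGP}, with the queries allowed in any order.

\bigskip
\fbox{\textbf{Algorithm Reduce}}
\medskip

\textbf{Input}: a set $Y$ of balls.

\textbf{Output}: $\min(2l,|Y|)$ balls of $Y$, the \emph{survivors}.

\textbf{Description}: While more than $2l$ balls remain, query any $q$ of them and discard the answer.

\medskip
A ball is discarded only if $l$ other balls of its color remain. This gives the following.

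\begin{observation}\label{obs:reduce}
Algorithm Reduce asks at most $|Y|$ queries. If $Y$ has $j$ balls of some color, then at least $\min(l,j)$ of them survive.
\end{observation}

From now on $c(x)\in\{0,1\}$ denotes the color of $x$. As noted in \cite{GKPPVW}, once we have balls of both colors, two triples yield one of the relations $c(a)\le c(b)$, $c(b)\le c(a)$ and $c(a)\ne c(b)$. The third outcome is handled there by redesigning the median of medians algorithm. We show that it can be handled for an arbitrary median algorithm, at a total extra cost of two queries per ball.

\bigskip
\fbox{\textbf{Algorithm 2W (Two Worlds)}}
\medskip

\textbf{Input}: a set $Y$ of balls and two further balls $\zero,\one$, promised to have colors $0$ and $1$.

\textbf{Query}: a triple containing $\zero$ or $\one$.

\textbf{Output}: a ball whose color occurs at least $|Y|/2$ times in $Y$.

\medskip
\textbf{Description of Algorithm 2W}

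We run an optimal comparison algorithm $\cA$ for the median of $Y$ and supply the outcomes of its comparisons. These outcomes generate a partial order $\prec$ on $Y$, and we ensure that $a\prec b$ implies $c(a)\le c(b)$. Some balls of $Y$ are marked as \emph{known}, with their colors recorded. At the start no ball is known.

Suppose $\cA$ compares $a$ and $b$. If they are comparable in $\prec$, we report their order. Otherwise we establish $c(a)\le c(b)$ or $c(b)\le c(a)$ and report the corresponding outcome. This needs no query if $a$ or $b$ is known. If neither is known, we proceed as follows.

\medskip
\textbf{Phase 1:} Query $\{\zero,a,b\}$. The answer $a$ gives $c(a)\le c(b)$, and the answer $b$ gives $c(b)\le c(a)$. The answer $\zero$ shows that $a$ and $b$ do not both have color $1$, and we go to Phase 2.

\medskip
\textbf{Phase 2:} Query $\{\one,a,b\}$. The answer $a$ gives $c(b)\le c(a)$, hence $c(b)=0$, and $b$ becomes known. The answer $b$ is symmetric. The answer $\one$ gives $c(a)\ne c(b)$, and we go to Phase 3.

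\medskip
\textbf{Phase 3:} There are now two possibilities: $c(a)=1$ and $c(b)=0$ (\emph{world I}), or the reverse (\emph{world II}). Put $r_{00}=\zero$, $r_{11}=\one$, $r_{10}=a$ and $r_{01}=b$, so that $r_{ij}$ has color $i$ in world I and color $j$ in world II. We process the unknown balls $x\in Y\setminus\{a,b\}$ one by one, starting with the query $\{r_{00},r_{10},x\}$.
\begin{itemize}
\item If the answer is $r_{i0}$, then $x$ has color $i$ in world I. Query $\{r_{1-i,0},r_{1-i,1},x\}$. The answer $r_{1-i,j}$ shows that $x$ has color $j$ in world II. The answer $x$ rules out world I.
\item If the answer is $x$, then $x$ has color $0$ in world II. Query $\{r_{01},r_{11},x\}$. The answer $r_{i1}$ shows that $x$ has color $i$ in world I. The answer $x$ rules out world II.
\end{itemize}
As soon as a world is ruled out, $a$, $b$ and all balls processed before $x$ become known, and we return to $\cA$. If no world is ruled out, we have the coloring of $Y$ in both worlds. We then choose non-minority colors $i$ and $j$ of $Y$ in worlds I and II, output $r_{ij}$ and stop.

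\medskip
If $\cA$ terminates, we output the ball it returns.

\begin{lemma}\label{lem:2w}
Algorithm 2W asks at most $\Med(|Y|)+2|Y|$ queries, whatever the answers are. If the promise holds, then its output is correct.
\end{lemma}

\begin{proof}
We only add relations between incomparable balls, so $\prec$ stays acyclic even if the promise fails. Hence Phase 1 is executed at most $\Med(|Y|)$ times. A visit to Phase 2 that ends there costs one query and makes one ball known. A visit that continues to Phase 3 and completely processes $t$ balls costs at most $1+2t+2\le2(t+2)$ queries in these two phases. We charge them to $a$, $b$ and these $t$ balls. All of these balls then become known, unless the algorithm stops. So each ball is charged at most two queries in total.

Suppose the promise holds. An output in Phase 3 is correct in both worlds. An output of $\cA$ is the median in every linear extension of $\prec$. One such extension lists all balls of color $0$ first, and its median is a non-minority ball of $Y$.
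\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We start with the adaptive bounds. Note that $\Med(n-2)\le\Med(n)$, since one can add a very small and a very large number to the input.

\begin{proof}[Proof of Theorem~\ref{thm:adapt}]
Apply Algorithm Reduce to a set $X$ of $\lfloor n/2\rfloor+1$ balls and call the survivors $\zero$ and $\one$. Run Algorithm 2W on $B\setminus\{\zero,\one\}$, and let $p$ be its output. If $p\in\{\zero,\one\}$, we name $p$. Otherwise we name the answer to $\{\zero,\one,p\}$. This takes at most $\Med(n)+5n/2$ queries.

If $\zero$ and $\one$ have different colors, we may label the colors so that the promise holds. Then $p$ is a non-minority ball of $B$, and the named ball has the color of $p$. If they have the same color, then the named ball has this color. By Observation~\ref{obs:reduce} so does all of $X$, and again we are right.

For the lower bound, let the adversary answer $\{x,y,z\}$ by $x$ if $c(x)=c(y)$ and by $z$ otherwise. Then a strategy with $t\le n$ triples becomes a strategy with $t$ equality tests. We use a variant of the divisibility proofs \cite{HKM,W} of the Saks--Werman theorem. Write the colors as $\pm1$ and put $\sigma(c)=\sum_{x\in B}c(x)$. Consider a leaf of the decision tree, with output $p$. The tested pairs form a graph with $k\ge n-t$ components. The colorings reaching this leaf arise from one of them by switching the colors of components independently. Each of them satisfies $|\sigma(c)|=c(p)\sigma(c)$. When we sum this over the leaf, the components not containing $p$ cancel, and we get a multiple of $2^k$. Therefore $2^{n-t}$ divides
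\[
\sum_c|\sigma(c)|=2n\binom{n-1}{\lfloor(n-1)/2\rfloor}.
\]
A prime power dividing $\binom{n-1}{j}$ is at most $n-1$. Hence $2^{n-t}\le2n^2$.
\end{proof}

We turn to non-adaptive search. Given the answers, a coloring is \emph{legal} if it is consistent with all of them. Thus a query set fails exactly when, for some answers, the minority classes of the legal colorings cover $B$; this is \cite[Observation 11]{GKPPVW}. We will use it in the following form.

\begin{definition}
A \emph{cover} is a family $\cF$ of subsets of $B$, each of size at most $s$, that has union $B$ and is minimal with this property. A ball is \emph{private} to $M\in\cF$ if it lies in no other member. A set $Q$ of odd size \emph{refutes} $\cF$ if every ball of $Q$ is in the minority of $Q$ under at least one of the colorings $(M,B\setminus M)$, $M\in\cF$.
\end{definition}

Every cover has at least three members, and each member has a private ball. A query refutes $\cF$ exactly when it has no answer that is valid for all colorings given by $\cF$. So we have the following.

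\begin{observation}\label{obs:cover}
A set $\cQ$ of queries of odd size determines a non-minority ball if and only if every cover is refuted by some member of $\cQ$.
\end{observation}

Private balls of minimal covers were already used in \cite{GKPPVW}. The new point in the next proof is that (C1) excludes all covers with more than three members.

\begin{proof}[Proof of Theorem~\ref{thm:struct}]
(i) Suppose that $\cH$ contains a $K_{r,r,s}$ with classes $X,Y,Z$, where $|Z|=s$. Let $C$ be the set of the remaining $s-r$ balls. Then $\{Z,\,C\cup X,\,C\cup Y\}$ is a cover. We give an answer to each query that is valid in all three colorings.
\begin{itemize}
\item If the query has two balls in one of $X,Y,Z,C$, answer one of them.
\item If it meets $C$, $X$ and $Y$, answer its ball in $C$.
\item If it meets $C$, $Z$ and $X\cup Y$, answer its ball in $X\cup Y$.
\end{itemize}
The remaining triples meet $X$, $Y$ and $Z$, and they are not asked. So no query refutes this cover.

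(ii) Let $\cF=\{M_1,M_2,\dots\}$ be a cover. Suppose first that $|\cF|\ge4$. Let $x_i$ be private to $M_i$ for $1\le i\le4$, and take $z$ from (C1). If $z$ lies outside two of $M_1,\dots,M_4$, say $M_i$ and $M_j$, then $\{x_i,x_j,z\}$ refutes $\cF$. Indeed, $M_i$ puts $x_i$ in the minority, $M_j$ does so for $x_j$, and any member containing $z$ does so for $z$. Otherwise $z$ lies in three of them, say $M_i$, $M_j$ and $M_k$. Again $\{x_i,x_j,z\}$ refutes $\cF$, because $M_j$, $M_i$ and $M_k$ put $x_i$, $x_j$ and $z$ in the minority, respectively.

Now let $|\cF|=3$, and let $P_i$ be the set of balls private to $M_i$. Then $|P_i|\ge n-2s=r$. Every other ball lies in at least two members, so $3s\ge2n-\sum_i|P_i|$. That is, $\sum_i|P_i|\ge2r+s$. By (C2), some query has one ball in each $P_i$, and it refutes $\cF$.
\end{proof}

We will use McDiarmid's inequality \cite{McD}. If a function of $m$ independent random variables changes by at most $d$ when one variable is changed, then it deviates from its mean by at least $\lambda$ with probability at most $2\exp(-2\lambda^2/(d^2m))$.

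For odd $n$ we need a query set with the smallest co-degrees that Theorem~\ref{thm:struct}(i) allows, which is also random enough to satisfy (C1) and (C2). We take the triples of $\Z_{n-2}$ with prescribed sums and repair the co-degrees with two extra points. This device comes from the constructions of disjoint Steiner triple systems by Schreiber \cite{Sch} and Wilson \cite{Wil}. Our set of sums is provided by the next lemma.

Let $m$ be odd. A \emph{form} is a map $z\mapsto\alpha z+\beta$ on $\Z_m$ with $\alpha\in\{1,2,3\}$. Two distinct forms agree in at most one point, and a form takes each value at most three times.

\begin{lemma}\label{lem:J}
For every large odd $m=2k+1$ there is a set $J\subseteq\Z_m$ of size $k$ with the following properties.

(a) The set $T=\{x\in\Z_m:3x\in J\}$ has size $k-\varepsilon$, where $\varepsilon=1$ if $3\mid m$ and $\varepsilon=0$ otherwise.

(b) For any $t\le14$ distinct forms $f_1,\dots,f_t$ and any $I\subseteq\{1,\dots,t\}$, the number of $z\in\Z_m$ with $\{i:f_i(z)\in J\}=I$ is $2^{-t}m+O(m^{2/3})$.
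\end{lemma}

\begin{proof}
Put each element into $J$ independently with probability $1/2$. For all but $O(1)$ values of $z$ the elements $f_i(z)$ are distinct, so the count in (b) has mean $2^{-t}m+O(1)$. Changing the status of one element changes this count by at most $3t$. So it deviates from its mean by $m^{2/3}$ with probability $\exp(-\Omega(m^{1/3}))$. There are only polynomially many choices of the forms and of $I$, hence some $J$ satisfies (b).

Applying (b) to the single forms $z$ and $3z$ shows that $|J|$ and $|T|$ are both $m/2+O(m^{2/3})$. If $3\mid m$, then $k\equiv1\pmod3$ and $|T|=3|J\cap3\Z_m|$. We can therefore change $O(m^{2/3})$ elements so that $|J|=k$ and, if $3\mid m$, also $|J\cap3\Z_m|=(k-1)/3$. This gives (a) and preserves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
\textbf{Lower bound.} Suppose $\cQ$ determines a non-minority ball. By Theorem~\ref{thm:struct}(i), the excess $e(xy)=d_\cQ(x,y)-(n-1)/2$ is non-negative for every pair. The total excess is
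\[
E=3|\cQ|-n(n-1)^2/4\ge0 .
\]
If $n\equiv5\pmod6$, then $E\equiv1\pmod3$, and we use the usual parity argument for coverings by triples (cf.\ \cite{FH}). For each $x$, the sum $\sum_ye(xy)$ is twice the number of queries containing $x$ minus $(n-1)^2/2$, so it is even. Thus $E\ne1$, and $E\ge4$. This gives the lower bound in both cases.

\medskip
\textbf{Construction.} Put $m=n-2=2k+1$ and $B=\Z_m\cup\{\infty_1,\infty_2\}$. Take $J$, $T$ and $\varepsilon$ from Lemma~\ref{lem:J}, so that $\varepsilon=1$ exactly when $n\equiv5\pmod6$. For distinct $x,y\in\Z_m$ let
\[
w(xy)=[2x+y\in J]+[x+2y\in J],
\]
where a bracket is $1$ if the statement in it is true and $0$ otherwise. Since $m$ is odd,
\begin{equation}\label{eq:deg}
\sum_{y\ne x}w(xy)=2\bigl(k-[x\in T]\bigr).
\end{equation}
Let $G$ be the graph on $\Z_m$ whose edges are the pairs with $w=1$. By \eqref{eq:deg} all its degrees are even. Its number of edges has the parity of $\sum w(xy)=mk-|T|=(m-1)k+\varepsilon$, that is, of $\varepsilon$. Any two vertices $x,y$ have a common neighbor, by (b) applied to $z+2x$, $2z+x$, $z+2y$ and $2z+y$. So $G$ has an Euler tour. Label its edges $1,2,1,2,\dots$ along the tour. If $\varepsilon=1$, leave the last edge $uv$ unlabeled, where $v$ is the vertex at which the tour starts and ends.

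Let $\cH$ consist of the following triples, and put $\cQ=\binom B3\setminus\cH$:
\begin{itemize}
\item $\{x,y,z\}\subseteq\Z_m$ with $x+y+z\in J$;
\item $\{x,y,\infty_i\}$ with $x,y\in\Z_m$, if $w(xy)=2$ or $xy$ has label $i$;
\item $\{x,\infty_1,\infty_2\}$ with $x\in T$.
\end{itemize}
Suppose $\varepsilon=0$. A pair $xy$ in $\Z_m$ lies in $k-w(xy)$ triples of the first kind and in $w(xy)$ of the second. Each label is used on half of the edges of $G$ at each vertex, so $d_\cH(x,\infty_i)=k$ by \eqref{eq:deg}. Finally, $d_\cH(\infty_1,\infty_2)=|T|=k$. If $\varepsilon=1$, the same count applies, except that the four pairs $uv$, $u\infty_1$, $v\infty_2$ and $\infty_1\infty_2$ have co-degree $k-1$. Since $n-2-k=(n-1)/2$, the total excess of $\cQ$ is $4\varepsilon$, and $\cQ$ has the required size.

\medskip
\textbf{Verification of (C1) and (C2).} To each pair of balls we attach one or two forms in the variable $z$. For $x,y\in\Z_m$ let
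\[
\Phi(xy)=\{z+x+y\},\qquad\Phi(x\infty_i)=\{z+2x,\ 2z+x\},\qquad\Phi(\infty_1\infty_2)=\{3z\}.
\]
Two facts follow from the definitions.
\begin{itemize}
\item Let $P$ be a pair and $z\in\Z_m\setminus P$. Then $P\cup\{z\}$ is in $\cH$ if all forms of $\Phi(P)$ map $z$ into $J$, and it is in $\cQ$ if none does.
\item For distinct balls $x,y,y'$, the sets $\Phi(xy)$ and $\Phi(xy')$ are disjoint unless $\{y,y'\}=\{\infty_1,\infty_2\}$.
\end{itemize}
The six pairs in a set of four balls carry at most $12$ forms. By (b), linearly many $z$ are mapped into $J$ by none of them. This proves (C1).

For (C2), suppose $\cH$ contains a complete tripartite hypergraph with classes $X,Y,Z$, where $1\le|X|\le|Y|\le|Z|$ and $|X|+|Y|+|Z|\ge s+2=k+3$. Fix $x\in X$.

\smallskip
\textbf{Case 1:} $|Y|=1$. Then $|Z|\ge k+1$, but all co-degrees of $\cH$ are at most $k$.

\smallskip
\textbf{Case 2:} $2\le|Y|\le8$. Then $|Z|\ge k-13$. Take distinct $y,y'\in Y$. If they are $\infty_1$ and $\infty_2$, then $w(xz)=2$ for all $z\in Z$, so $|Z|\le m/4+o(m)$ by (b). Otherwise (b) gives at least $m/16-o(m)$ balls $z$ with $\{x,y,z\}\in\cH$ and $\{x,y',z\}\notin\cH$. These are not in $Z$, so $|Z|\le d_\cH(x,y)-m/16+o(m)\le k-m/16+o(m)$. Both bounds contradict $|Z|\ge k-13$.

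\smallskip
\textbf{Case 3:} $|Y|\ge9$. Take distinct $y_1,\dots,y_7\in Y\cap\Z_m$. The sets $\Phi(xy_i)$ are pairwise disjoint, and every $z\in Z\cap\Z_m$ is mapped into $J$ by some form from each of them. By (b), $|Z|\le(3/4)^7m+o(m)<m/7$. But $|Z|\ge(k+3)/3>m/6$.

\smallskip
Thus (C2) holds, and $\cQ$ determines a non-minority ball by Theorem~\ref{thm:struct}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
\textbf{Lower bound.} Suppose $\cQ$ determines a non-minority ball. Put $\cH=\binom B3\setminus\cQ$ and $h=6|\cH|/n^3$. For $z\in B$, let $L_z$ be the graph on $B$ with edge set $\{xy:\{x,y,z\}\in\cH\}$, and let it have $h_zn^2/2$ edges. The average of the numbers $h_z$ is $h$. Two applications of the Cauchy--Schwarz inequality show that $L_z$ has at least $h_z^4n^4$ closed walks $(x,u,y,v)$ of length four. At most $2n^3$ of them have $x=y$ or $u=v$.

By Theorem~\ref{thm:struct}(i), $\cH$ contains no $K_{2,2,n/2-1}$. So a sequence of four distinct balls is a closed walk in at most $n/2-2$ of the graphs $L_z$. By convexity,
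\[
h^4n^5-2n^4\le(n/2-2)\,n^4 .
\]
Hence $h^4\le1/2$, and $|\cQ|\ge\binom n3-2^{-1/4}n^3/6$.

\medskip
\textbf{Upper bound.} Define $p>0$ by $p^4=1/2-\delta$, where $\delta=2\sqrt{(\ln n)/n}$. Put each triple into $\cH$ independently with probability $p$, and ask all other triples. With probability $1-o(1)$ we have $|\cQ|=(1-p)\binom n3+O(n^2)$, which is the required size. A given set of four balls violates (C1) with probability $(1-(1-p)^6)^{n-4}$, so (C1) holds with probability $1-o(1)$.

For disjoint sets $X,Y$, let $D(X,Y)$ be the number of balls $z\notin X\cup Y$ such that $\{x,y,z\}\in\cH$ for all $x\in X$ and $y\in Y$. It is binomial with parameters $n-|X|-|Y|$ and $p^{|X||Y|}$. For $|X|=|Y|=2$, the probability that it is at least $n/2-1$ is at most $2\exp(-2\delta^2(n-4))=n^{-8+o(1)}$. Also $p^6<0.36$ and $p^{12}<1/8$. So with probability $1-o(1)$, for all $X$ of size $2$,
\[
D(X,Y)<\begin{cases}n/2-1&\text{if }|Y|=2,\\ 2n/5&\text{if }|Y|=3,\\ n/7&\text{if }|Y|=6.\end{cases}
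\]
Now suppose $\cH$ contains $K_{a,b,c}$ with $2\le a\le b\le c$ and $a+b+c\ge n/2+3$. If $b=2$, then $c\ge n/2-1$. If $3\le b\le5$, then $c\ge n/2-7$. If $b\ge6$, then $c>n/6$. Each case contradicts the corresponding line above. So (C2) holds, and Theorem~\ref{thm:struct}(ii) applies.
\end{proof}

\textbf{Remark.} It was conjectured in \cite{GKPPVW} that, also for even $n$, the least possible minimum co-degree of a successful query set is $n/2+O(1)$. The random query set above disproves this: with probability $1-o(1)$ even its maximum co-degree is below $0.16n$.

\section{Queries of larger size}\label{sec:large}

Let $q=2l+1$ be odd. A $q$-set $Q$ refutes a cover $\cF$ if each of its balls lies in some $M\in\cF$ with $|M\cap Q|\le l$. There are too many covers for a direct union bound over random queries. The next lemma shows that each cover either is refuted by very many sets, or is refuted by all sets in a family with a short description.

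\begin{lemma}\label{lem:tri}
Let $\gamma=1/(20q^3)$ and let $n$ be large. Every cover $\cF$ satisfies one of the following.

(a) At least $\frac1q\binom{\lceil\gamma n\rceil}{q}$ sets of size $q$ refute $\cF$.

(b) There are a ball $x$ and disjoint sets $U,W\subseteq B\setminus\{x\}$, each of size at least $\gamma n$, such that every set made of $x$, $l$ balls of $U$ and $l$ balls of $W$ refutes $\cF$.

(c) There are distinct balls $x,y$ and disjoint sets $U,W\subseteq B\setminus\{x,y\}$, each of size at least $(1-\frac1{4q})\frac n2$, such that every set made of $x$, $y$, $l$ balls of $U$ and $l-1$ balls of $W$ refutes $\cF$.
\end{lemma}

\begin{proof}
Choose distinct $M_1,M_2\in\cF$ with the largest possible union. Put $U_0=M_1\setminus M_2$, $W_0=M_2\setminus M_1$ and $D=B\setminus(M_1\cup M_2)$.

Suppose that for some third member $M_3$ both $U=U_0\setminus M_3$ and $W=W_0\setminus M_3$ have size at least $\gamma n$. Let $x$ be private to $M_3$. A set as in (b) lies in $M_1\cup M_2\cup M_3$, and it meets these members in $l$, $l$ and $1$ balls. So (b) holds. We may therefore assume that
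\begin{equation}\label{eq:min}
\min\bigl(|U_0\setminus M|,\,|W_0\setminus M|\bigr)<\gamma n\qquad\text{for all }M\in\cF\setminus\{M_1,M_2\}.
\end{equation}
The inequality $|M_1\cup M|\le|M_1\cup M_2|$ gives $|M\cap D|\le|W_0\setminus M|$. In the same way, $|M\cap D|\le|U_0\setminus M|$. Hence $|M\cap D|<\gamma n$ for all $M\in\cF$.

\smallskip
\textbf{Case 1:} $|D|\ge q^2\gamma n$. For each $x\in D$ fix a member $M_x\in\cF$ containing $x$. Let $Q$ be a uniformly random $q$-subset of $D$. The expected number of ordered pairs $(x,y)$ of distinct balls of $Q$ with $y\in M_x$ is at most $q(q-1)/q^2=1-1/q$. So with probability at least $1/q$ there is no such pair. Then $|M_x\cap Q|=1$ for all $x\in Q$, and $Q$ refutes $\cF$. This gives (a).

\smallskip
\textbf{Case 2:} $|D|<q^2\gamma n$. As $|M_1|,|M_2|<n/2$, both $U_0$ and $W_0$ have more than $n/2-q^2\gamma n$ balls. Take any third member $M_3$. By \eqref{eq:min} and symmetry we may assume $|W_0\setminus M_3|<\gamma n$. Since $|M_3|<n/2$, it follows that $|M_3\cap U_0|<(q^2+1)\gamma n$. Let $x$ and $y$ be private to $M_2$ and $M_3$, respectively, and put $U=U_0\setminus M_3$ and $W=W_0\setminus\{x\}$. Both sets have more than $n/2-(2q^2+1)\gamma n\ge n/2-n/(8q)$ balls. A set as in (c) lies in $M_1\cup M_2\cup M_3$. It meets $M_1$ and $M_2$ in $l$ balls each, and $M_3$ in at most $l$ balls. So (c) holds.
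\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
By \eqref{eq:known}, only the two explicit inequalities need proof.

(i) The case $q=3$ follows from Theorem~\ref{thm:main}, so let $q\ge5$. Ask each $q$-set independently with probability
\[
\rho=2^{q-1}\,l!\,(l-1)!\;n^{3-q}.
\]
A given family of $t$ sets is missed with probability at most $e^{-\rho t}$. We go through the three alternatives of Lemma~\ref{lem:tri}.
\begin{itemize}
\item A cover has at most $n$ members, so there are at most $2^{n^2}$ covers. For a cover satisfying (a), the refuting sets are missed with probability $e^{-\Omega_q(n^3)}$.
\item There are at most $n3^n$ choices of $(x,U,W)$ as in (b). Each describes $\Omega_q(n^{q-1})$ sets, which are missed with probability $e^{-\Omega_q(n^2)}$.
\item There are at most $n^23^n$ choices of $(x,y,U,W)$ as in (c). Each describes at least
\[
(1-o(1))\left(1-\frac1{4q}\right)^{q-2}\frac{(n/2)^{q-2}}{l!\,(l-1)!}\ge\left(\frac32-o(1)\right)\frac n\rho
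\]
sets. They are missed with probability at most $e^{-(3/2-o(1))n}$, and $e^{3/2}>3$.
\end{itemize}
So with probability $1-o(1)$ every cover is refuted by a query. Using $\binom{2l}{l}\ge4^l/(2\sqrt l)$ and $l\ge q/3$, the expected number of queries is at most
\[
\frac{\rho n^q}{q!}=\frac{4^l}{\binom{2l}{l}}\cdot\frac{n^3}{lq}\le\frac{2\sqrt3\,n^3}{q^{3/2}} .
\]
By Markov's inequality there are at most $4n^3/q^{3/2}$ queries with probability at least $1-\sqrt3/2>0$. Observation~\ref{obs:cover} completes the proof.

(ii) Suppose $|\cQ|\le n^2/(16q^2)$. Call two balls neighbors if some query contains both. At least $n/2$ balls lie in at most $n/(8q)$ queries each, and each of these balls has fewer than $n/8$ neighbors. So we can choose a set $X$ of three such balls, no two of which are neighbors. Let $R\subseteq B\setminus X$ be a set of size $\lceil n/2\rceil-1$ containing all their neighbors, and put $S=B\setminus(R\cup X)$. Then $|S|=\lfloor n/2\rfloor-2$.

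Color $R$ with $0$ and $S$ with $1$, and answer the queries avoiding $X$ accordingly. A query meeting $X$ has $q-1>q/2$ balls in $R$, and we answer one of these. All extensions of the coloring to $X$ are legal. Hence $R$ and the three sets $S\cup\{x\}$, $x\in X$, are minority classes of legal colorings. They cover $B$, so $\cQ$ does not determine a non-minority ball.
\end{proof}

For the adaptive bound we follow the plan of \cite{CGP}: find $l$ balls of each color and use them to pad smaller queries. The next lemma plays the role of the second phase of that algorithm.

\begin{lemma}\label{lem:pad}
Let $q=2l+1\ge5$, and let $S$ be a set of even size that is large enough in terms of $q$. After asking all $q$-subsets of $S$, we can name disjoint $l$-sets $P_0,P_1\subseteq S$ with the following property. If $S$ is balanced, then $P_0$ and $P_1$ are monochromatic and have different colors.
\end{lemma}

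\begin{proof}
We consider only the legal colorings in which $S$ is balanced. If there are none, any choice will do. Call two balls \emph{equal} if they have the same color in all these colorings, and \emph{opposite} if they have different colors in all of them.

Let $x\in S$. By Theorem~\ref{thm:large}(i), the answers determine a non-minority ball of $S\setminus\{x\}$, and this ball is opposite to $x$. Removing the two balls leaves a balanced set. Repeating this, we obtain $l^2+l+1$ disjoint pairs of opposite balls. It is enough to find $l$ equal balls in distinct pairs, since their partners then form the other set.

Call two pairs \emph{parallel} if a ball of one is equal to a ball of the other. This is an equivalence relation. If the first $2l+1$ pairs fall into at most two classes, then $l$ of them are parallel and we are done. Otherwise three of them, say $\{x,\bar x\}$, $\{y,\bar y\}$ and $\{z,\bar z\}$, are pairwise non-parallel.

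We claim that these six balls contain a triple $T$ in which no ball is a majority ball in every coloring. If $\{x,y,z\}$ is not such a triple, we may assume that $y$ is always a majority ball of it. Take $T=\{x,\bar y,z\}$. As the pairs are non-parallel, each of $c(x)=c(z)$, $c(x)\ne c(y)$ and $c(z)\ne c(y)$ holds in some coloring. These colorings put $\bar y$, $z$ and $x$ in the minority of $T$, respectively. This proves the claim.

Split the last $l(l-1)$ pairs into $l$ groups of $l-1$ pairs. Each group together with $T$ is a query, and its majority color is that of $T$. By the claim its answer is not in $T$. So the $l$ answers are equal and lie in distinct pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:largeadapt}]
By Theorem~\ref{thm:adapt} we may assume $q=2l+1\ge5$. Fix $t=t(q)$ such that Lemma~\ref{lem:pad} applies to sets of size $2lt$. Take a set $X$ of $\lfloor n/2\rfloor+2l(t+1)+1$ balls, and split it into $\Theta(\sqrt n)$ blocks of size $\Theta(\sqrt n)$.

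Apply Algorithm Reduce to each block and then to the union of the survivors. Call the resulting $2l$-set $S_1$. Delete $S_1$ from $X$ and repeat, obtaining $S_2,\dots,S_{t+1}$ in turn. In each repetition only the at most $2l$ blocks that lost a ball, and the union of the survivors, have to be reduced again. So all this takes $n/2+O_q(\sqrt n)$ queries. If some $S_i$ has fewer than $l$ balls of one color, then by Observation~\ref{obs:reduce} it contains all balls of that color that were left in $X$. Therefore:
\begin{itemize}
\item[$(*)$] If $S_i$ is not balanced, then all of $X\setminus(S_1\cup\dots\cup S_i)$ has the majority color of $S_i$, and this is the majority color of $B$.
\end{itemize}

Apply Lemma~\ref{lem:pad} to $S_1\cup\dots\cup S_t$, at a cost of $O_q(1)$ queries. Choose $\zero\in P_0$ and $\one\in P_1$, and treat the balls of $P_i$ as having color $i$. Run Algorithm 2W on $B\setminus(P_0\cup P_1)$, adding the $2l-2$ balls of $(P_0\cup P_1)\setminus\{\zero,\one\}$ to each triple. If an added ball is answered, its color is the majority color of the triple. We then pass to Algorithm 2W the ball $\zero$ or $\one$ of that color if the triple contains it. If it does not, the triple contains the other one of $\zero,\one$, and we pass either of its two remaining balls. This takes at most $\Med(n)+2n$ queries. Let $p$ be the output. If $p\in S_{t+1}$, we name $p$. Otherwise we name the answer to $S_{t+1}\cup\{p\}$.

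If one of $S_1,\dots,S_t$ is not balanced, then by $(*)$ all of $S_{t+1}$ has the majority color of $B$, and so does the named ball. Suppose that they are all balanced. Then the simulation is valid, and $p$ is a non-minority ball of $B$. The named ball has the color of $p$, unless $S_{t+1}$ is not balanced and the named ball has its majority color. In that case we are right by $(*)$.
\end{proof}

\subsection*{Open problems}

$\bullet$ We have not determined the adaptive constant. Does $A_3(n)/n$ converge, and to which number between $1$ and $5.45$? The corresponding question for $\Med(n)$ is also open.

\medskip
\noindent$\bullet$ The lower bound in Theorem~\ref{thm:main}(i) holds for every odd $n\ge5$, while the construction needs $n$ to be large. Is the formula valid for every odd $n$?

\medskip
\noindent$\bullet$ What is the order of the error term in Theorem~\ref{thm:main}(ii)? For $q\ge4$, what are the leading constants in Theorem~\ref{thm:large}?

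\end{document}
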